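\documentclass{llncs}

\usepackage[left=1.3in,right=1.3in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath}

\newcommand{\nd}{neighborhood diversity}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{A Short Proof of the Meta-theorems for Graphs of Bounded Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
The running time in Courcelle's theorem depends on the formula through a tower
of exponentials. Lampis showed that on graphs of bounded vertex cover, and more
generally of bounded \nd, two exponentials suffice for MSO logic and one for FO
logic. The known proofs first show that formulas cannot detect certain
exchanges or deletions of twin vertices.

We give a proof that needs no such step. We run the naive evaluation algorithm
on a table of truncated counts, halving the truncation point at every
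quantifier. Its correctness comes down to one observation about writing an
integer as a sum of two. The same algorithm gives both the MSO and the FO bound
at full strength. We also derive the accompanying lower bounds from one short
construction.
\end{abstract}

\section{Introduction}

An algorithmic meta-theorem supplies an algorithm for every problem that can be
defined in some logic. The standard example is due to Courcelle
\cite{Courcelle90}: a fixed sentence of monadic second-order (MSO) logic can be
tested in linear time when the treewidth is bounded. The price of this
generality is a non-elementary dependence on the sentence. Frick and Grohe
\cite{FrickG04} showed that, under standard assumptions, it must be paid
already for first-order (FO) logic on trees.

Answering a question of Fellows, Lampis \cite{Lampis09} proved that graphs with
a small vertex cover escape this phenomenon. His result has since been extended
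to tree-depth and shrub-depth \cite{GajarskyH15}, to vertex integrity
\cite{LampisM24}, and to logics with cardinality constraints
\cite{GanianO13,KnopKMT19}. Our purpose is to give it a simpler proof. For a
graph $G$ with a vertex cover of size $k$ and a sentence $\phi$ with $q$
quantifiers, the statements are these:

\begin{itemize}
\item If $\phi$ is FO, it can be decided on $G$ in time
$2^{O(kq+q\log q)}|\phi|+O(|G|)$.
\item If $\phi$ is MSO, it can be decided on $G$ in time
$2^{2^{O(k+q)}}|\phi|+O(|G|)$.
\item Under standard assumptions, the parameter dependence cannot be lowered to
$2^{O(k+q)}$ for FO or to $2^{2^{o(k+q)}}$ for MSO.
\end{itemize}

The first two items are the main result. In \cite{Lampis09} they follow from
finer bounds for colored graphs with $l$ labels and \nd\ $w$. These are
$O((w+l+q)^q|\phi|)$ for FO, and
\begin{equation}\label{eq:old}
2^{O\left(2^{q_S}(w+l)\,q_S^2\,q_V\log q_V\right)}\,|\phi|
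\end{equation}
for MSO with $q_S\ge1$ set and $q_V\ge2$ vertex quantifiers. We prove these
finer bounds too.

The original proof compares computation trees in three successive lemmas. The
simplest proof we know of is the kernelization in the journal version
\cite{Lampis12}, a general form of which is written out in \cite{LampisM24}.
It first shows that exchanging two twins preserves truth. It then shows that a
vertex can be deleted from any class of more than $2^{q_S}q_V$ twins. This is
an induction that treats vertex and set quantifiers separately, carries
witnesses between the two graphs in both directions, and uses exchanges to make
the witnesses compatible with the deletion. Finally, the reduced graph is
searched exhaustively. The sharp FO bound needs a further argument, since
exhaustive search gives only $(wq+l)^q$.

Our proof has no exchange lemma, no deletion lemma and no second graph. The
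algorithm branches on \emph{how many} vertices of each kind enter a set, never
on which ones. The threshold up to which it counts therefore enters the
exponent of the running time only through its logarithm. So we can afford the
wasteful threshold $2^{q+1}$, and with that threshold a vertex quantifier is
just a set quantifier whose value happens to be a singleton. One lemma, which
mentions no formula, then covers both quantifiers and both directions, and the
FO bound is the case $q_S=0$ of the same count. Exhaustive search of a kernel
cannot take this shortcut: it would cost $2^{\Theta(q^2)}$ for FO even when
$w=1$, and be doubly exponential in $q_V$ for MSO.

The ingredients have a history. Describing sets by the sizes of their Venn
regions goes back at least to Behmann's work on monadic logic \cite{Behmann22},
and is used algorithmically in \cite{KuncakNR06}. Halving a threshold at each
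quantifier is the idea behind the textbook Ehrenfeucht--Fra\"{\i}ss\'e proof
that MSO cannot express parity \cite[Chapter~7]{Libkin04}, and it appears for
set quantifiers in \cite{Lampis09,Lampis12}. Lemma~\ref{lem:split} isolates the
arithmetic of that idea. Our tables resemble the subtypes and shapes of
\cite{GanianO13}, which are justified there by the deletion lemma. What we add
is the observation that the tables can serve as the entire state of the
algorithm, so that this arithmetic alone proves both meta-theorems.

\section{Definitions and Preliminaries}

\subsection{Model Checking, FO and MSO logic}

Graphs $G=(V,E)$ are finite, nonempty, simple and undirected, with $n=|V|$ and
$|G|=|V|+|E|$. A graph may carry \emph{colors}, which are named subsets of $V$,
and $l$ \emph{labels}, which are names of vertices.

MSO formulas are built from the atoms $x=y$, $E(x,y)$, $x\in C$ and $x\in X$ by
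Boolean connectives and quantifiers. Here $x,y$ are vertex variables, $C$ is a
color and $X$ is a variable for a set of vertices. FO formulas are those
without set variables. We read $\forall$ as $\neg\exists\neg$ and assume that
each quantifier introduces a new variable. By $q_S$ and $q_V$ we denote upper
bounds on the number of set and vertex quantifiers in any nested chain, and we
put $q=q_S+q_V$. The total numbers of quantifiers are such bounds. Prenex form
is not required.

An \emph{assignment} $\alpha$ maps finitely many variables to subsets of $V$,
and $(\alpha,Z\mapsto S)$ is its extension to a new variable $Z$. When a
formula is evaluated, vertex variables range over singletons. We regard the
labels as free vertex variables whose values form an initial assignment
$\alpha_0$. Thus $G\models\phi$ means that $\phi$ is true under $\alpha_0$.

\subsection{Bounded Vertex Cover and \nd}

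\begin{definition}[\cite{Lampis09}]
Vertices $u,v$ are \emph{twins} if their colors agree and
$N(u)\setminus\{v\}=N(v)\setminus\{u\}$. A graph has \emph{\nd} at most $w$ if
its vertices can be divided into classes $V_1,\dots,V_w$ of pairwise twins.
\end{definition}

Replacing one member of a pair of distinct vertices by a twin outside the pair
does not affect adjacency. Hence whether distinct vertices $u\in V_i$ and
$v\in V_j$ are adjacent depends only on $i$ and $j$, also when $i=j$. We record
the answer as $R(i,j)$.

As in \cite{Lampis09}, bounds in terms of $w$ assume that the partition is
given, and do not include reading the graph. Precisely, we work on a RAM and
can look up $R$, the size and colors of each class, and the vertex and class of
each label in constant time. For vertex cover these data are easy to prepare.

\begin{lemma}\label{lem:vc}
For an uncolored, unlabeled graph with a vertex cover of size $k$, such data
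with $w\le 4^k+2k$ can be computed in time $O(|G|)+2^{O(k)}$.
\end{lemma}

\begin{proof}
The endpoints of a greedy maximal matching form a vertex cover $K$ with
$|K|\le2k$. Give each vertex of $K$ its own class, and bucket the other
vertices by their neighborhoods, which are subsets of $K$. One more pass over
the edges fills in $R$. \qed
\end{proof}

\section{Model checking for FO and MSO logic}\label{sec:alg}

Fix $G$ and its partition. The \emph{signature} of a vertex $v$ under an
assignment $\alpha$ is the pair $(i,P)$, where $v\in V_i$ and $P$ is the set of
variables whose value contains $v$. Grouping the vertices by signature
partitions $V$ into nonempty \emph{cells}. For $t\ge1$, the table $[\alpha]_t$
holds their sizes, truncated at $t$:
\[
[\alpha]_t(i,P)=\min\bigl(t,\ \text{number of vertices with signature }(i,P)\bigr).
\]

Every atom can be read from this table. Indeed, a vertex variable $x$ occurs in
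exactly one signature $(i,P)$ with a nonzero entry. Then $x=y$ holds iff
$y\in P$, and $x\in X$ holds iff $X\in P$. The colors of $x$ are those of
$V_i$. Finally, $E(x,y)$ holds iff $x\ne y$ and $R(i,j)$ holds, where $V_j$ is
the class of $y$.

It remains to see what a quantifier does to the table. A \emph{$t$-split} of a
table $c$ by a new variable $Z$ is obtained by writing every entry as a sum
$c(i,P)=a+b$ of nonnegative integers, and recording $\min(a,t)$ at
$(i,P\cup\{Z\})$ and $\min(b,t)$ at $(i,P)$.

\begin{lemma}\label{lem:split}
The $t$-splits of $[\alpha]_{2t}$ by $Z$ are exactly the tables
$[\alpha,Z\mapsto S]_t$ with $S\subseteq V$.
\end{lemma}

\begin{proof}
The set $S$ is chosen independently in each cell, so consider one cell, of size
$m$. We must show that the set of pairs $(\min(a,t),\min(b,t))$ with $a+b=m$ is
unchanged when $m$ is replaced by $\min(m,2t)$. For $m\le 2t$ this is trivial.
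For every $m\ge2t$ the pairs are
\[
(0,t),\ (1,t),\ \dots,\ (t,t),\ \dots,\ (t,1),\ (t,0),
\]
and this list does not depend on $m$. \qed
\end{proof}

If $t\ge2$, then $S$ is a singleton iff the entries of $[\alpha,Z\mapsto S]_t$
whose signatures contain $Z$ sum to $1$. Call a split \emph{legal} if it
satisfies this condition or $Z$ is a set variable. The algorithm
$\Eval(\psi,c,t)$ is now the definition of truth, applied to tables:

\begin{itemize}
\item If $\psi$ is an atom, read its value from $c$.
\item If $\psi$ is a Boolean combination, evaluate its parts with the same $c$
and $t$, and combine the results.
\item If $\psi=\exists Z\,\chi$, return the disjunction of $\Eval(\chi,d,t/2)$
over all legal $(t/2)$-splits $d$ of $c$ by $Z$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $G$ be a colored graph with $l$ labels and \nd\ at most $w$. Whether
$G\models\phi$ can be decided in time
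\begin{enumerate}
\item[(a)] $2^{O\left(2^{q_S}(w+l)q_V+q_V\log q_V\right)}\,|\phi|$ if $\phi$
is an MSO sentence, where we take $q_V\ge1$;
\item[(b)] $O\bigl((w+l+q)^q\,|\phi|\bigr)$ if $\phi$ is an FO sentence of
quantifier depth $q$.
\end{enumerate}
In particular, the bound (\ref{eq:old}) holds.
\end{theorem}

\begin{proof}
Run $\Eval(\phi,[\alpha_0]_t,t)$ with $t=2^{q+1}$. The threshold is halved at
most $q$ times, so it never falls below $2$.

\medskip\noindent\emph{Correctness.}
By induction on the subformula $\psi$, the call $\Eval(\psi,[\alpha]_t,t)$
returns the truth value of $\psi$ under $\alpha$. We have dealt with atoms, and
connectives are immediate. For $\psi=\exists Z\,\chi$, Lemma~\ref{lem:split}
says that the tables passed to $\chi$ are exactly the tables
$[\alpha,Z\mapsto S]_{t/2}$, where $S$ runs over the permitted values of $Z$.
So the call returns true iff one of these values satisfies $\chi$.

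\medskip\noindent\emph{Number of calls.}
Consider a call in the scope of $j$ set quantifiers. At most $l+q_V$ cells have
a vertex variable in their signature, and these are singletons. There are at
most $2^jw$ other cells, with entries at most $2^{q+1-j}$. In total there are
at most $p=2^{q_S}w+l+q_V$ cells.

A vertex quantifier has one legal split per cell: take $a=1$ there and $a=0$
elsewhere. For a set quantifier, an entry $m$ can be written as $a+b$ in $m+1$
ways, which gives at most $2^{(q+2-j)2^jw+l+q_V}$ choices. We multiply these
bounds along a chain of nested quantifiers and use
\[
\sum_{j=0}^{q_S-1}(q+2-j)2^j=(q_V+4)2^{q_S}-(q+4)\le(q_V+4)(2^{q_S}-1).
\]
It follows that each occurrence of a subformula is evaluated at most
\begin{equation}\label{eq:calls}
p^{\,q_V}\cdot 2^{(q_V+4)(2^{q_S}-1)w+q_S(l+q_V)}
\end{equation}
times.

\medskip\noindent\emph{Cost of a call.}
We store only nonzero entries, so building a table or reading an atom takes
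time polynomial in $p$. Since $\log p\le2^{q_S}w+l+\log q_V$, this gives (a).

For $q_S=0$ the number (\ref{eq:calls}) equals $(w+l+q)^q$, so (b) only needs
constant amortized time per call. Keep the cells in a list, with a pointer from
each variable to its cell, and represent $t$ by its logarithm. At a quantifier,
save and truncate the entries once, and restore them on return. This costs
$O(1)$ per cell, hence $O(1)$ per legal split. Each legal split differs from
the truncated list in at most two cells and one pointer, so it is made and
undone in constant time. The initial table costs $O(w+l)$, and is not needed
if $q=0$. \qed
\end{proof}

Substituting Lemma~\ref{lem:vc} into Theorem~\ref{thm:main} gives the
meta-theorems for vertex cover.

\begin{corollary}
Let $G$ be an uncolored, unlabeled graph with a vertex cover of size $k\ge1$,
and let $\phi$ be a sentence with at most $q\ge1$ quantifiers. Whether
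$G\models\phi$ can be decided in time $2^{O(kq+q\log q)}|\phi|+O(|G|)$ if
$\phi$ is FO, and in time $2^{2^{O(k+q)}}|\phi|+O(|G|)$ if $\phi$ is MSO.
\end{corollary}

This completes the proof of the main result. The next section, which is
independent of this one, shows that little room is left for improvement.

\section{Lower Bounds}

We keep two devices from \cite{Lampis09}: numbers are written in binary as
neighborhoods in the vertex cover, and special vertices are marked by pendant
leaves (see also \cite{Lampis12,LampisM24}). We only ever compare numbers
written on the \emph{same} cover vertices. This makes the recursive comparison
formulas and the directed graphs of \cite{Lampis09} unnecessary.

Let $F_1,\dots,F_m$ be nonempty subsets of $\{1,\dots,N\}$, where we may assume
$1\le m\le N$. We use two standard facts. \textsc{Set Splitting}, which asks
for a 2-coloring of the elements with no $F_j$ monochromatic, is NP-complete
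\cite[Problem SP4]{GareyJ79}. \textsc{Hitting Set}, which asks for at most $r$
elements that together meet every $F_j$, is W[2]-complete with parameter $r$
\cite{FlumG06}, and hence W[1]-hard.

Build an uncolored, unlabeled graph $G$ as follows. Start with the independent
set $I=\{(e,j): e\in F_j\}$. For each bit position $h$, add a vertex $a_h$
adjacent to those $(e,j)$ in which bit $h$ of $e$ is $1$, and a vertex $b_h$
adjacent to those in which bit $h$ of $j$ is $1$. Discard any of these vertices
that has no neighbor, and let $A$ and $B$ be the sets of remaining vertices
$a_h$ and $b_h$. Attach one leaf to each vertex of $A$ and two leaves to each
vertex of $B$. The construction takes polynomial time, and $A\cup B$ is a
vertex cover of size $O(\log N)$.

\begin{lemma}
There are FO formulas, independent of the set system, that define $I$ in $G$
and express, for $x,y\in I$, that $x$ and $y$ have the same first coordinate
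(written $x\sim_1y$) or the same second coordinate (written $x\sim_2y$).
\end{lemma}

\begin{proof}
Since $e,j\ge1$, every vertex of $I$ has a neighbor in $A$ and one in $B$. Thus
the attached leaves are the only vertices of degree one. The sets $A$ and $B$
consist of the vertices with exactly one and exactly two such neighbors, and
$I$ of the vertices with neighbors in both $A$ and $B$. All of this is
first-order. Now $x\sim_1y$ is $\forall z\in A\,(E(x,z)\leftrightarrow
E(y,z))$, and $x\sim_2y$ is the same formula with $B$ in place of $A$. \qed
\end{proof}

\begin{theorem}
There is a fixed MSO sentence which, on graphs of vertex cover $k$, cannot be
decided
\begin{enumerate}
\item in time $2^{O(k)}\poly(n)$, unless $\mathrm{P}=\mathrm{NP}$;
\item in time $2^{\poly(k)}\poly(n)$, unless
$\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\poly(\log n)})$;
\item in time $2^{2^{o(k)}}\poly(n)$, unless 3-SAT with $\nu$ variables can be
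solved in time $2^{o(\nu)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Abbreviate $(x\in X\leftrightarrow y\in X)$ by $x\equiv y$, and take
\[
\exists X\ \forall x\in I\ \bigl(\forall y\in I\,(x\sim_1y\to x\equiv y)\ \land\
\exists y\in I\,(x\sim_2y\land x\not\equiv y)\bigr).
\]
The first conjunct says that $X\cap I$ comes from a 2-coloring of the elements.
The second says that no $F_j$ is monochromatic. So the sentence decides
\textsc{Set Splitting}. As $k=O(\log N)$, the three running times become
$N^{O(1)}$, $2^{\poly(\log N)}$ and $2^{N^{o(1)}}$, which proves the first two
claims. For the third, a 3-CNF formula has $O(\nu^3)$ distinct clauses, so it
reduces to an instance with $N=\nu^{O(1)}$. It would then be solved in time
$2^{\nu^{o(1)}}$. \qed
\end{proof}

Because the sentence is fixed, the same statements hold for general MSO model
checking with $k+q$ or $k+|\phi|$ in place of $k$.

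\begin{theorem}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, FO sentences with $q$ quantifiers cannot
be decided on graphs of vertex cover $k$ in time $2^{O(k+q)}\poly(n+|\phi|)$.
\end{theorem}

\begin{proof}
For $r\ge1$, a hitting set of size at most $r$ exists iff $G$ satisfies
\[
\exists x_1,\dots,x_r\in I\ \ \forall y\in I\ \ \exists z\in I\
\Bigl(z\sim_2y\ \land\ \bigvee_{i=1}^{r}z\sim_1x_i\Bigr).
\]
This sentence has $O(r)$ quantifiers. The assumed algorithm would therefore
solve \textsc{Hitting Set} in time $2^{O(r)}N^{O(1)}$. \qed
\end{proof}

\section{Conclusions and Open Problems}

Both meta-theorems of \cite{Lampis09} follow from one fact: the sizes of the
cells, known up to $2t$, determine the ways of cutting them in two, known up to
$t$. The argument bypasses the kernel of \cite{Lampis12} and does not reprove
it. That kernel, whose size is linear in $q_V$, remains useful when one wants a
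small equivalent graph and not only a decision.

The meta-theorems for vertex integrity \cite{LampisM24} and tree-depth
\cite{GajarskyH15} are also proved by deleting repeated parts of the graph. It
would be interesting to know whether evaluating formulas directly on tables of
counts shortens those proofs as well, without weakening their bounds.

\end{document}
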